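# Independent bending of several dark solitonic beams in the coupled KMN equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupled Kundu–Mukherjee–Naskar (KMN) equation is known to carry one dark beam bent by one arbitrary function. We show that its $M$-component form carries $M$ dark beams, each bent by a function of its own; birefringent fibers correspond to $M=2$. Any $M$ smooth curves of finite total variation, placed far enough apart, are realized with exponentially small error by a bounded exact solution. We also prove that a single closed formula gives every co-moving field that flattens out on one side, and that the bound of $M$ bending functions for such fields is sharp.

## I. INTRODUCTION

An optical soliton keeps its shape as it propagates, and in a uniform medium its crest is normally straight. Curved light beams have therefore attracted attention. Airy beams provide a linear example [1], and Kundu and Naskar bent a soliton by means of the boundary excitation of a doped medium [2].

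The KMN equation first appeared as a model of oceanic rogue waves [3] and then of ion acoustic waves [4]. Its line solitons, periodic waves and rational solutions have been widely studied [3–7]. Yildirim proposed a coupled version for birefringent fibers without four wave mixing [8].

Mukherjee found that KMN solitons can bend with no external control. He obtained a curved lump and a curved topological soliton of the scalar equation [9], and then a curved dark one-soliton of the coupled system [10]. Each contains one arbitrary function, which deforms the whole pattern at once. To our knowledge, it has remained open whether several beams can bend independently, and how large the family of bent solutions is.

In this paper we construct multi-beam solutions with a separate function for each beam, and we show how to choose these functions so that the beams follow given curves. We then classify all co-moving solutions that flatten out on one side. This class contains the dark soliton of [10] and the lump of [9].

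Our algebraic tools come from the theory of the BKP hierarchy. They are its fermionic description [11], the Pfaffian form of iterated Moutard transformations [12], and Gram matrices with symmetric part of rank one, whose determinants are squares of Pfaffians [13]. Skew-symmetric current couplings like the one below also occur in constrained BKP flows [14], in coupled derivative mKdV equations [15], and in Tsuchida's variant of the massive Thirring model [16].

Sections II and III introduce the model and its moving frame. The general formula is derived in Section IV and specialized to dark solitons in Section V. Section VI contains the main results on bending, and Section VII concludes.

## II. COUPLED KMN EQUATION

The system studied in [10] is

$$
\begin{aligned}
iu_t+u_{xy}+2iu\{(uu_x^*-u^*u_x)+(vv_x^*-v^*v_x)\}&=0,\\
iv_t+v_{xy}+2iv\{(uu_x^*-u^*u_x)+(vv_x^*-v^*v_x)\}&=0.
\end{aligned}\tag{1}
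$$

For $p,q\in\mathbb C^M$ put $\langle p,q\rangle=\operatorname{Im}\sum_\nu p_\nu^*q_\nu$. This form is real-bilinear and skew-symmetric. Equation (1) is the case $q=(u,v)$ of

$$
iq_t+q_{xy}+4\langle q,q_x\rangle q=0,\qquad q\in\mathbb C^M. \tag{2}
$$

We treat every $M\ge1$. All functions are assumed smooth, and a prime denotes the derivative of a function of one variable.

## III. GALILEAN CO-VARIANCE AND CO-MOVING FIELDS

We call a field *co-moving* if it depends on $x,t$ only through $x-at$, for some real $a$. As in [10], write

$$
q=e^{iay}U(X,Y),\qquad X=x-at,\quad Y=y. \tag{3}
$$

Equation (2) becomes

$$
U_{XY}+WU=0,\qquad W=4\langle U,U_X\rangle. \tag{4}
$$

The curved dark soliton of [10] is

$$
U_\nu=\rho_\nu e^{im_\nu Y}\frac{1+Z_\nu e^{\xi}}{1+e^{\xi}},\qquad 
\xi=B(X)+PY,\qquad Z_\nu=\frac{im_\nu-P}{im_\nu+P}, \tag{5}
$$

where $m_\nu$ is real, $B$ is an arbitrary real function, and $P$ satisfies

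$$
\sum_{\nu=1}^M\frac{4|\rho_\nu|^2m_\nu}{P^2+m_\nu^2}=1. \tag{6}
$$

Its intensity is $|\rho_\nu|^2[1-P^2(P^2+m_\nu^2)^{-1}\operatorname{sech}^2(\xi/2)]$, so the beam lies along $\xi=0$.

Equation (4) is invariant under $U(X,Y)\mapsto U(B(X),Y)$, and (5) is the image of a straight soliton under this symmetry. The symmetry supplies only one function, however many beams are present. Independent bending needs a different construction.

## IV. SOLUTIONS ON AN ARBITRARY BACKGROUND

Every function $U_0(Y)\in\mathbb C^M$ solves (4). We now build solutions with $N$ arbitrary functions of $X$ on such a background.

Consider the real-linear ordinary differential equation

$$
c'=-4\langle U_0,c\rangle U_0. \tag{7}
$$

By skew-symmetry, $\langle c,\tilde c\rangle$ is constant for any two solutions. Choose solutions $c_1,\dots,c_N$ and real functions $g_j(Y)$ with

$$
\langle c_i,c_j\rangle=0,\qquad g_j'=2\langle U_0,c_j\rangle. \tag{8}
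$$

Let $C$ be the matrix with columns $c_j$, so that $C'=-2U_0g'^{\,T}$.

Let $f(X)\in\mathbb R^N$ be arbitrary. Define real skew-symmetric matrices $\alpha(X)$ and $\beta(Y)$, with any constants of integration, by

$$
\alpha_{ij}'=f_i'f_j-f_if_j',\qquad \beta_{ij}'=g_i'g_j-g_ig_j'. \tag{9}
$$

Put

$$
A=ff^T+\alpha,\quad H=gg^T+\beta,\quad \Omega=I+2fg^T+AH^T,\quad p=f+Ag. \tag{10}
$$

Where $\det\Omega\ne0$, we consider

$$
\boxed{\,U=U_0+Ch,\qquad h=\Omega^{-1}p.\,} \tag{11}
$$

To verify (4), set $R=\Omega^{-1}A$. Since $A+A^T=2ff^T$ and $H+H^T=2gg^T$,

$$
A\Omega^T+\Omega A^T=2ff^T+2Agf^T+2fg^TA^T+2Agg^TA^T=2pp^T.
$$

Hence

$$
R+R^T=2hh^T. \tag{12}
$$

From (9) we have $A'=2f'f^T$ and $H'=2g'g^T$. Thus $\Omega_Y=2pg'^{\,T}$ and $p_Y=Ag'$, which give

$$
h_Y=(R-2hh^T)g'=-R^Tg',\qquad (\ln|\det\Omega|)_Y=2g'\cdot h. \tag{13}
$$

In the other direction, $\Omega_X=2f'(g+Hf)^T$ and $p_X=(1+2f\cdot g)f'$. These expressions and $A'$ all have the left factor $f'$. With $k=\Omega^{-1}f'$, it follows that $h_X=\kappa k$ and $R_X=2kb^T$ for some scalar $\kappa$ and vector $b$. Differentiating (12) in $X$ gives

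$$
k(b-\kappa h)^T+(b-\kappa h)k^T=0.
$$

For real vectors this forces $k=0$ or $b=\kappa h$. In both cases $R_X=2h_Xh^T$, and (13) yields

$$
h_{XY}=-2(g'\cdot h_X)h.
$$

Now $U_X=Ch_X$, and $h$ is real. Using (8), we obtain

$$
4\langle U,U_X\rangle=4\langle U_0,Ch_X\rangle=2g'\cdot h_X,
$$

$$
U_{XY}=C'h_X+Ch_{XY}=-2(g'\cdot h_X)U.
$$

This proves the following.

**Result 1.** *For every $U_0$ and every $f$, formula (11) solves (4) wherever $\det\Omega\ne0$, with $W=(\ln|\det\Omega|)_{XY}$. Through (3) it solves (2) for every $a$.*

For $N=1$ the formula reads $U=U_0+cf/(1+fg)$. For example, $U_0=-e^{4iY}$, $c=(1-4iY)e^{4iY}$ and $g=4Y^2$ give the curved lump of [9].

## V. DARK MULTI-SOLITONS

### A. Plane wave backgrounds

Take $U_{0\nu}=\rho_\nu e^{im_\nu Y}$ with $\rho_\nu\neq0$, and let $P_1>\dots>P_N>0$ be roots of (6).

Any $M$ distinct positive numbers occur as the roots for some background. Choose $|m_1|>\dots>|m_M|>0$ with signs $+,-,+,\dots$, and set

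$$
|\rho_\nu|^2=\frac{\prod_{j=1}^M(P_j^2+m_\nu^2)}{4m_\nu\prod_{\lambda\ne\nu}(m_\nu^2-m_\lambda^2)}. \tag{14}
$$

The alternating signs make these numbers positive. Comparing residues in $P^2$ gives

$$
1-\sum_\nu\frac{4|\rho_\nu|^2m_\nu}{P^2+m_\nu^2}=\frac{\prod_j(P^2-P_j^2)}{\prod_\nu(P^2+m_\nu^2)},
$$

so each $P_j$ solves (6).

With real constants $d_j$, put

$$
Z_{\nu j}=\frac{im_\nu-P_j}{im_\nu+P_j},\qquad g_j=e^{P_j(Y-d_j)},
$$

$$
(c_j)_\nu=(Z_{\nu j}-1)g_jU_{0\nu},\qquad \beta_{ij}=\frac{P_i-P_j}{P_i+P_j}g_ig_j. \tag{15}
$$

Then $c_j'=-2g_j'U_0$, and (6) gives $2\langle U_0,c_j\rangle=g_j'$. The constants $\langle c_i,c_j\rangle$ vanish because $c_j\to0$ as $Y\to-\infty$. Thus the requirements (7)–(9) on $c_j$, $g$ and $\beta$ hold.

### B. Hirota form

We now write (11) as a ratio of sums of exponentials. Let $\theta_1,\dots,\theta_N$ anticommute. For $S\subset\{1,\dots,N\}$, let $\theta_S$ be the product of the $\theta_j$, $j\in S$, in increasing order. Define

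$$
\Phi=(1+f\cdot\theta)\exp\Big(\sum_{i<j}\alpha_{ij}\theta_i\theta_j\Big)=\sum_S\Phi_S(X)\,\theta_S. \tag{16}
$$

The coefficients are Pfaffians, beginning with $\Phi_\emptyset=1$, $\Phi_{\{j\}}=f_j$ and $\Phi_{\{i,j\}}=\alpha_{ij}$ for $i<j$. Define $\Psi$ in the same way from $g$ and $\beta$.

Schur's identity [17] states that, for even $|S|$,

$$
\operatorname{Pf}\Big[\frac{P_i-P_j}{P_i+P_j}\Big]_{i,j\in S}=\Delta_S,\qquad 
\Delta_S:=\prod_{i<j,\ i,j\in S}\frac{P_i-P_j}{P_i+P_j}.
$$

For odd $|S|$ we apply it after appending the value $P=0$. In both cases it gives $\Psi_S=\Delta_Sg_S$, where $g_S=\prod_{j\in S}g_j$.

Use the inner product in which the $\theta_S$ are orthonormal. The left derivative $\partial_j=\partial/\partial\theta_j$ is then adjoint to left multiplication by $\theta_j$. Set

$$
\tau=(\Phi,\Psi),\qquad s_j=(\Phi,\theta_j\Psi),\qquad r_j=(\theta_j\Phi,\Psi).
$$

The exponential in (16) equals $(1-f\cdot\theta)\Phi$, so differentiation gives

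$$
\partial_j\Phi=(f-A^T\theta)_j\Phi,\qquad \partial_j\Psi=(g-H^T\theta)_j\Psi.
$$

Hence $s=\tau f-A^Tr$ and $r=\tau g-H^Ts$. Also $f\cdot r=g\cdot s$, because both equal the inner product of the odd parts of $\Phi$ and $\Psi$. Using $A^T=2ff^T-A$, we find

$$
s=\tau f-2f(g\cdot s)+A(\tau g-H^Ts),\qquad\text{that is,}\qquad \Omega s=\tau p. \tag{17}
$$

The definition of $s_j$ and the product form of $\Delta_S$ give

$$
g_js_j=\sum_{S\ni j}\Phi_S\Delta_Sg_S\,\pi_{jS},\qquad \pi_{jS}=\prod_{i\in S\setminus\{j\}}\frac{P_j+P_i}{P_j-P_i}.
$$

The same coefficients appear in the partial fraction expansion

$$
\prod_{j\in S}\frac{z-P_j}{z+P_j}=1-\sum_{j\in S}\frac{2P_j}{z+P_j}\,\pi_{jS}. \tag{18}
$$

The terms of order $1/z$ show that $\sum_{j\in S}P_j\pi_{jS}=\sum_{j\in S}P_j$, and therefore $g'\cdot s=\tau_Y$.

For fixed $X$, both $\tau$ and $\det\Omega$ tend to $1$ as $Y\to-\infty$. Equations (13) and (17) then give $\det\Omega=\tau^2$ for large negative $Y$. By analyticity in $Y$ this holds everywhere, so $h=s/\tau$ wherever $\tau\ne0$. Inserting this in (11), and using (18) at $z=im_\nu$, we arrive at the following.

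**Result 2.** *For arbitrary real functions $f_1,\dots,f_N$, the field*

$$
\boxed{\,q_\nu=\rho_\nu e^{i(m_\nu+a)y}\,\frac{\tau_\nu}{\tau}\,} \tag{19}
$$

*with*

$$
\tau=\sum_S\Delta_S\Phi_S(x-at)\prod_{j\in S}g_j(y),\qquad 
\tau_\nu=\sum_S\Delta_S\Phi_S(x-at)\prod_{j\in S}Z_{\nu j}\,g_j(y)
$$

*solves (2) wherever $\tau\ne0$.*

The soliton (5) is the case $N=1$, $f_1=e^{B}$, $d_1=0$.

## VI. INDEPENDENT BENDING OF OPTICAL SOLITONIC BEAMS

### A. Two beams in a birefringent fiber

For $M=N=2$ and $d_j=0$, we have

$$
\tau=1+f_1e^{P_1Y}+f_2e^{P_2Y}+\frac{P_1-P_2}{P_1+P_2}\,e^{(P_1+P_2)Y}\int^X(f_1'f_2-f_1f_2')\,dX. \tag{20}
$$

The numerator $\tau_\nu$ follows on replacing $e^{P_jY}$ by $Z_{\nu j}e^{P_jY}$. The integral takes the place of Hirota's usual constant multiple of $f_1f_2$, and this is what allows the two functions to be independent.

Two positive roots of (6) require $m_1m_2<0$, since otherwise its left side is strictly decreasing in $P^2$ or nonpositive. The backgrounds plotted in [10] have $m_1,m_2>0$ and so admit only one root.

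As an example take

$$
(m_1,m_2)=(2,-1),\qquad (|\rho_1|^2,|\rho_2|^2)=(5/3,\,5/6),\qquad (P_1,P_2)=(2,1).
$$

The choice $f_1=e^X$, $f_2=2+\sin X$ gives

$$
\tau=1+e^{X+2Y}+(2+\sin X)e^Y+\tfrac13(2-\cos X)e^{X+3Y}. \tag{21}
$$

All terms are positive and $|Z_{\nu j}|=1$, so the solution is regular and $|q_\nu|\le|\rho_\nu|$. It describes two crossing beams. Keeping the two dominant terms of (21) locates the four arms:

| Limit | Centre of the beam |
|---|---|
| $X\to-\infty$, $Y$ bounded | $Y=-\ln(2+\sin X)$ |
| $X\to+\infty$, $Y$ bounded | $Y=\ln3-\ln(2-\cos X)$ |
| $Y\to-\infty$, $X+2Y$ bounded | $X+2Y=0$ |
| $Y\to+\infty$, $X+2Y$ bounded | $X+2Y=\ln\dfrac{3(2+\sin X)}{2-\cos X}$ |

The oblique beam is straight on one side of the crossing and rippled on the other. Thus one beam can pass its bending on to another.

### B. Beams along prescribed curves

Because the beams interact, $f_k$ alone does not fix the position of the $k$th beam. We now solve the inverse problem. Let real functions $\gamma_1,\dots,\gamma_N$ be given, with $\int_{\mathbb R}|\gamma_k'|\,dX<\infty$. Write $[k]=\{1,\dots,k\}$ and

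$$
T_0=1,\qquad T_k=\Delta_{[k]}^{-1}\exp\Big(-\sum_{j\le k}P_j\gamma_j\Big).
$$

Each $T_k$ is bounded, is bounded away from zero, and has an integrable derivative.

We first construct $f$ and $\alpha$, bounded and with integrable derivatives, such that $\Phi_{[k]}=T_k$ for every $k$. Equations (9) and (16) give $\Phi'=(f'\cdot\theta)\Phi$, so

$$
\Phi_{[k]}'=\sum_{j\le k}(-1)^{j-1}f_j'\,\Phi_{[k]\setminus\{j\}}.
$$

Suppose that the entries with indices below $k$ have been constructed. Determine the vector $V=(f_k,\alpha_{1k},\dots,\alpha_{k-1,k})$ from

$$
(-1)^{k-1}T_{k-1}f_k'=T_k'-\sum_{j<k}(-1)^{j-1}f_j'\,\Phi_{[k]\setminus\{j\}},\qquad 
\alpha_{ik}'=f_i'f_k-f_if_k'. \tag{22}
$$

For $j<k$, the coefficient $\Phi_{[k]\setminus\{j\}}$ is a linear form in $V$ with known bounded coefficients. Hence (22) is a linear system $V'=L(X)V+\ell(X)$ with $L$ and $\ell$ integrable on $\mathbb R$. By Gronwall's inequality its solutions are global and bounded, and so $V'$ is integrable.

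By construction $\Phi_{[k]}'=T_k'$. Take the initial values $f_k(0)=\lambda$ and $\alpha_{ik}(0)=\lambda f_i(0)$, where $\lambda=T_k(0)/T_{k-1}(0)$. At $X=0$, adding the index $k$ then multiplies (16) on the right by $1+\lambda\theta_k$. Thus $\Phi_{[k]}(0)=T_k(0)$, which completes the induction. In particular, all $\Phi_S$ are bounded.

Now take $d_k=kd$ with $d>0$, and put

$$
\xi_k=P_k\big(Y-kd-\gamma_k(X)\big),\qquad \delta=e^{-P_Nd/2}.
$$

Given $Y$, let $kd$ be the nearest of the points $d,\dots,Nd$. Then $g_j\ge1/\delta$ for $j<k$ and $g_j\le\delta$ for $j>k$. Every $S$ other than $[k-1]$ and $[k]$ therefore satisfies

$$
g_S\le\delta\,g_{[k-1]}(1+g_k).
$$

The terms $S=[k-1]$ and $S=[k]$ of $\tau$ add up to $\tau_*=e^{\xi_1+\dots+\xi_{k-1}}(1+e^{\xi_k})$. Since the $\gamma_j$ and $\Phi_S$ are bounded,

$$
\frac{\tau}{\tau_*}=1+O(\delta),\qquad 
\frac{\tau_\nu}{\tau_*}=Z_{\nu1}\cdots Z_{\nu,k-1}\frac{1+Z_{\nu k}e^{\xi_k}}{1+e^{\xi_k}}+O(\delta),
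$$

with constants independent of $X$, $Y$ and $d$. So $\tau>0$ everywhere once $d$ is large. Finally, $(1+Z_{\nu j}e^{\xi_j})/(1+e^{\xi_j})$ equals $Z_{\nu j}+O(\delta)$ for $j<k$ and $1+O(\delta)$ for $j>k$. We have proved the following.

**Result 3.** *Let (6) have roots $P_1>\dots>P_N>0$; by (14), $N=M$ is possible. Let $\gamma_1,\dots,\gamma_N$ be any smooth real functions of finite total variation. For all sufficiently large $d$, equation (2) has a smooth bounded exact solution satisfying*

$$
q_\nu=\rho_\nu e^{i(m_\nu+a)y}\prod_{k=1}^N\frac{1+Z_{\nu k}e^{\xi_k}}{1+e^{\xi_k}}+O\big(e^{-P_Nd/2}\big) \tag{23}
$$

*uniformly in $(x,y,t)\in\mathbb R^3$. The $k$th factor is a dark beam along $y=kd+\gamma_k(x-at)$.*

On a finite window of $X$ the shapes are unrestricted, because any smooth curve can be flattened outside the window.

### C. Completeness of the solutions

We next show that formula (11) misses nothing. Call a solution of (4) on $\mathbb R^2$ *flat on one side* if, for every compact interval $J$,

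$$
\sup_{J\times(-\infty,0]}|U|<\infty,\qquad \int_{-\infty}^0\max_{X\in J}|U_X(X,Y)|\,dY<\infty. \tag{24}
$$

No ansatz or particular background is assumed. All regular solutions (19) satisfy (24), as does the lump of [9].

For such a solution, define

$$
\Gamma(X_1,X_2,Y)=\langle U_X(X_1,Y),U_X(X_2,Y)\rangle.
$$

Suppressing $Y$ and writing $W_i=W(X_i)$, equation (4) gives

$$
\Gamma_Y=-W_1\langle U(X_1),U_X(X_2)\rangle-W_2\langle U_X(X_1),U(X_2)\rangle.
$$

Write $U(X_1)-U(X_2)$ as an integral of $U_X$ in each term. The local contributions $\mp W_1W_2/4$ cancel, leaving

$$
\Gamma_Y=-W_1\int_{X_2}^{X_1}\Gamma(s,X_2)\,ds-W_2\int_{X_1}^{X_2}\Gamma(X_1,s)\,ds. \tag{25}
$$

This equation is linear and homogeneous in $\Gamma$. For $n(Y)=\max_{J\times J}|\Gamma|$ and $Y_0<Y$, Gronwall's inequality gives

$$
n(Y)\le n(Y_0)\exp\Big(2|J|\int_{Y_0}^Y\max_J|W|\,dY'\Big).
$$

By (24), the integral stays bounded as $Y_0\to-\infty$, while $n(Y_0)\to0$ along a sequence. Therefore $\Gamma\equiv0$.

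Let $\Lambda$ be the real span of the vectors $U_X(X,0)$, $X\in\mathbb R$, and let $N=\dim\Lambda$. The form $\langle\cdot,\cdot\rangle$ vanishes on $\Lambda$, so $\Lambda$ is orthogonal to $i\Lambda$ in $\mathbb R^{2M}$. Hence $N\le M$.

Choose a basis $c_j(0)$ of $\Lambda$ and define $U_0$ and $f$ by

$$
U_0(Y)=U(0,Y),\qquad U(X,0)=U(0,0)+\sum_jf_j(X)c_j(0).
$$

Solve (7)–(9) with $g(0)=0$ and $\alpha(0)=\beta(0)=0$, and let $\tilde U$ be the resulting field (11). On both coordinate axes, $\Omega=I$ and $\tilde U=U$.

Consider a closed rectangle with two sides on the axes, on which $\det\Omega>0$. Put $e(Y)=\max_X|U_X-\tilde U_X|$ on this rectangle. Integration from $X=0$ bounds $|U-\tilde U|$ by a constant times $e(Y)$. Integration of (4) from $Y=0$ then gives

$$
e(Y)\le\text{const}\cdot\Big|\int_0^Ye(Y')\,dY'\Big|.
$$

So $e=0$ and $\tilde U=U$ on the rectangle. By Result 1, we also have there

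$$
\det\Omega(X,Y)=\exp\int_0^X\!\!\int_0^YW\,dY'\,dX'. \tag{26}
$$

Fix the width of the rectangle and increase its height from zero, upwards or downwards. The right side of (26) is continuous and positive on the whole plane, so $\det\Omega$ cannot reach zero at any finite height. The width was arbitrary, and therefore $\tilde U=U$ everywhere.

**Result 4.** *Every smooth co-moving solution of (2) that is flat on one side is given on the whole plane by (11), with $N\le M$ and $\det\Omega>0$. Its dependence on $x-at$ is thus determined by at most $M$ real functions.*

The bound is attained. Take $N=M$ in Result 3, with nonconstant $\gamma_k$ whose derivatives have disjoint supports. Where $\gamma_k'\ne0$, equation (22) gives $f_1'=\dots=f_{k-1}'=0$ and $f_k'\ne0$. Hence the values of $f'$ span $\mathbb R^M$.

The $c_j$ are independent over $\mathbb R$, since they solve (7) with different growth rates. Also $h_X\to f'$ as $Y\to-\infty$. For large negative $Y$, the vectors $U_X=Ch_X$ therefore span $M$ real dimensions, which (11) cannot do with fewer than $M$ columns.

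Within the class (24), the largest number of independent bending functions is thus exactly one for the scalar KMN equation and exactly two for system (1).

### D. Beams with unequal velocities

Finally we ask whether two bent beams can move at different velocities $a_1\ne a_2$. On the background $\rho_\nu e^{i\mu_\nu y}$, take two solitons (5) with

$$
E_j=e^{B_j(x-a_jt)+P_jy},\qquad w_{\nu j}=P_j+i(\mu_\nu-a_j),\qquad Z_{\nu j}=-w_{\nu j}^*/w_{\nu j},
$$

where $P_j>0$ and neither $B_j$ is constant. Relation (6) reads

$$
\sum_\nu\frac{4|\rho_\nu|^2(\mu_\nu-a_j)}{|w_{\nu j}|^2}=1,\qquad j=1,2. \tag{27}
$$

Consider the Hirota superposition $q_\nu=\rho_\nu e^{i\mu_\nu y}G_\nu/F$, with

$$
F=1+E_1+E_2+KE_1E_2,\qquad G_\nu=1+Z_{\nu1}E_1+Z_{\nu2}E_2+Z_{\nu1}Z_{\nu2}KE_1E_2. \tag{28}
$$

We allow $K$ to be any real function of $x,t$, so interaction terms like that in (20) are included. The bilinear system of [10] requires

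$$
(iD_t+i\mu_\nu D_x+D_xD_y)\,G_\nu\cdot F=0,
$$

where $D_t,D_x,D_y$ are Hirota derivatives. Dropping the index $\nu$, the left side equals

$$
\begin{aligned}
&\frac{2}{w_1w_2}\big(P_2\sigma_1B_1'+P_1\sigma_2B_2'\big)E_1E_2\\
&\quad+iZ_1(Z_2-1)(K_t+a_2K_x)E_1^2E_2+iZ_2(Z_1-1)(K_t+a_1K_x)E_1E_2^2\\
&\quad+\big[(Z_1Z_2-1)\,i(K_t+\mu K_x)+(Z_1Z_2+1)(P_1+P_2)K_x\big]E_1E_2,
\end{aligned}\tag{29}
$$

where

$$
\sigma_j=(K-1)|w_j|^2+K\operatorname{Re}(w_1w_2)+\operatorname{Re}(w_1w_2^*).
$$

The two cubic terms grow faster in $y$ than the others, and they must vanish separately. For $P_1\ne P_2$ this follows from their different growth rates. For $P_1=P_2$ it follows because their constant prefactors have the non-real ratio $w_1^*/w_2^*$. Since $a_1\ne a_2$, the function $K$ is constant, and (29) reduces to

$$
P_2\sigma_1B_1'+P_1\sigma_2B_2'=0.
$$

The arguments of $B_1$ and $B_2$ are independent variables. If either $B_j'$ is nonconstant, then $\sigma_1=\sigma_2=0$. The value $K=1$ would give $\sigma_j=2P_1P_2\neq0$, so $K\ne1$ and $|w_{\nu1}|=|w_{\nu2}|$ for every $\nu$. Subtracting the two relations (27) now gives $a_1=a_2$, a contradiction.

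**Result 5.** *If (28) solves the bilinear system with $a_1\ne a_2$ and nonconstant $B_1,B_2$, then both $B_j$ are linear, so both beams are straight.*

## VII. CONCLUSIVE REMARKS

The curved dark soliton of [10] is the first member of the explicit family (19), in which up to $M$ beams bend independently. Well separated beams can be given prescribed shapes, and crossing beams can transfer their bending. Formula (11) contains every co-moving solution that is flat on one side, and the bound of $M$ bending functions is sharp in that class. Within the two-soliton form (28), bending forces a common velocity.

The classification does not extend to backgrounds that carry a current along $x$, such as that of the topological soliton in [9]. Those backgrounds, and the stability of the beams found here, remain to be studied.
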